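\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\bH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\mathrm d}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}

\title[Scalar--Mean Rigidity for Hyperbolic Domains]
{Scalar--Mean Rigidity for Hyperbolic Domains\\ in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

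\begin{document}

\begin{abstract}
We prove that a compact domain in $\bH^n$ whose principal curvatures are at
least $1$ is scalar--mean rigid, for every $n\geq2$ and without a spin
assumption. The constant $1$ is optimal; in particular, strict convexity
does not imply rigidity. The theorem extends to strictly parabolically convex
domains and to some domains that are not parabolically convex. We also prove
trace-norm versions, and remove the spin assumption from Chow's boundary
rigidity theorem for initial data sets. The proofs use the Jang equation with
a prescribed contact angle and a warped product with $\bS^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Llarull \cite{Llarull} showed that a closed spin manifold which admits a
$1$-Lipschitz map of nonzero degree to the round sphere cannot have larger
scalar curvature than the sphere. We study the counterpart of this statement
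for domains in hyperbolic space, where the map is given only on the boundary.

Throughout, $(M^n,g)$ is a smooth compact connected oriented Riemannian
manifold with $n\geq2$. Its boundary $\Sigma$ is nonempty and may be
disconnected. We write $\nu$ for the outward unit normal, $A$ for the second
fundamental form, and $H=\tr A$. A \emph{domain} is compact and connected,
with smooth boundary. The trace norm $|\md F|_{\tr}$ is the sum of the
singular values of $\md F$. Inequalities involving the differential of a
Lipschitz map are meant almost everywhere.

\begin{defi}
Let $\Omega\subset\bH^n$ be a domain. A \emph{competitor} for $\Omega$ is a
manifold $(M^n,g)$ with a $1$-Lipschitz map $f:\Sigma\to\partial\Omega$ of
nonzero degree such that
\[
 R_g\geq-n(n-1),\qquad H\geq H_\Omega\circ f .
\]
The domain is \emph{extremal} if both inequalities are equalities for every
competitor. It is \emph{rigid} if $f$ always extends to an isometry
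$M\to\Omega$.
\end{defi}

The Euclidean version of this problem was treated without spinors by
Wang--Wang--Zhu \cite{WWZ} in low dimensions and by Wang--Wang--Xie--Zhu in
general. The compact case of their obstruction is the only deep result we
use.

\begin{theoremA}[{\cite[Theorem~2.1]{WWXZ}}]
Let $(M^m,g)$, $m\geq3$, be compact and oriented, and let
$F:\partial M\to\bS^{m-1}$ be smooth. If $R_g>0$ and $H>|\md F|_{\tr}$, then
$\deg F=0$.
\end{theoremA}

Gromov \cite{Gromov} asked whether hyperbolic balls are rigid. For spin
competitors, see \cite{BTW,AL}. Lu removed the spin assumption for
$2\leq n\leq5$, and Jiang--Wang did so for all $n\geq3$.

\begin{theoremB}[{\cite[Theorem~1.1]{Lu}, \cite[Corollary~1.2]{JW}}]
If $(M,g,f)$ is a competitor for a geodesic ball in $\bH^n$, with $\Sigma$
connected and $f$ smooth, then $f$ extends to an isometry.
\end{theoremB}

A domain is \emph{parabolically convex} if it is Euclidean convex in some
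upper half-space model. It is \emph{strictly} so if its Euclidean second
fundamental form is positive definite. Chai--Wan \cite{CW} and Sun \cite{Sun}
proved comparison theorems for such domains with spin competitors. Our main
result extends Theorem~B from balls to these domains and beyond.

\begin{theo}\label{thm:main}
Let $n\geq2$. A domain $\Omega\subset\bH^n$ is rigid in each of the following
cases.
\begin{enumerate}
\item[(a)] All principal curvatures of $\partial\Omega$ are at least $1$.
\item[(b)] $\Omega$ is strictly parabolically convex.
\item[(c)] $H_\Omega>2(n-1)$, and all principal curvatures are at least
\[
 \partial_\nu\log\cosh r+\frac{2(n-1)}{H_\Omega},
\]
where $r$ is the distance from some point $o\in\bH^n$.
\end{enumerate}
\end{theo}

For $n\geq3$, case (c) contains domains that are not parabolically convex
(Appendix~\ref{app:example}). To our knowledge it is new even for spin
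competitors.

Every strictly convex Euclidean domain of dimension $n\geq3$ is rigid
\cite[Theorem~1.5]{WWXZ}. The hyperbolic analogue is false, and the constant
in (a) cannot be lowered. Call $\Omega$ \emph{static convex} if there is a
function $V\geq0$ on $\Omega$, not identically zero, such that
\begin{equation}\label{eq:static}
 \Hess V=Vg\ \text{ in }\Omega,\qquad
 VA_\Omega\geq(\partial_\nu V)\,g\ \text{ on }T\partial\Omega .
\end{equation}

\begin{theo}\label{thm:sharp}
Every extremal domain is static convex. For every $n\geq2$ and $\kappa<1$,
there is a convex domain in $\bH^n$ that is not extremal and has all
principal curvatures greater than $\kappa$.
\end{theo}

Cases (a) and (b) come from a statement with no reference domain. Write the
half-space model as $(\{x_0>0\},x_0^{-2}g_{\mathrm{Euc}})$, and let
$\be=-\partial/\partial x_0$.

\begin{theo}\label{thm:gauss}
Suppose that $R_g\geq-n(n-1)$, and that a Lipschitz map
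$N:\Sigma\to\bS^{n-1}$ of nonzero degree satisfies
\[
 H\geq(n-1)\langle N,\be\rangle+|\md N|_{\tr}.
\]
Then $(M,g)$ is isometric to a Euclidean convex domain in the half-space
model, and $N$ is its Euclidean Gauss map. In particular, every parabolically
convex domain is extremal.
\end{theo}

Our last result is of Listing type. For a $2$-tensor $K$ on $M$, put
$(\dv K)_i=\nabla^jK_{ij}$ and
\begin{equation}\label{eq:densities}
\begin{gathered}
 2\mu=R_g+(\tr K)^2-|K|^2,\qquad J=\dv K-\md\tr K,\\
 P=\tr_\Sigma K,\qquad \alpha=K(\cdot,\nu)|_{T\Sigma}.
\end{gathered}
\end{equation}

\begin{theo}\label{thm:listing}
Let $K$ be symmetric with $\mu\geq|J|$. Suppose that a Lipschitz map
$F:\Sigma\to\bS^{n-1}$ of nonzero degree satisfies
\[
 H\geq\sqrt{P^2+|\md F|_{\tr}^2}.
\]
Then there is $z\in C^\infty(M)$, vanishing on $\Sigma$, such that
$\Hess z=\sqrt{1+|\nabla z|^2}\,K$ and $(M,g+\md z^2)$ is a convex Euclidean
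domain with Gauss map $F$.

In particular, if $R_g\geq-n(n-1)$ and
$H\geq\sqrt{(n-1)^2+|\md F|_{\tr}^2}$, then $M$ is a hyperbolic geodesic ball
and $F$ is a homothety.
\end{theo}

For spin $M$ and smooth $F$, this is due to Chow \cite[Theorem~1.3]{Chow}.
The last assertion extends the Listing theorem of \cite{Lu} to all dimensions.
It also replaces the operator norm by the trace norm and drops the hypothesis
$H>n-1$.

\begin{rema}
Strictness is needed in (b): lengthening a horizontal cylindrical part of a
convex body in the half-space produces a competitor. We do not determine the
exact class of extremal domains. It contains the parabolically convex domains
and those in (c), and it is contained in the class of static convex domains.
\end{rema}

\noindent\textbf{Idea of the proof.}
The proofs of Theorem~B solve the Jang equation with constant boundary
values. This requires $H>n-1$, which may fail in case (b), and by
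Theorem~\ref{thm:listing} the resulting estimate is sharp only for balls. We
instead prescribe the contact angle of the Jang graph to be the polar angle of
$N$. The boundary term on the graph then dominates the trace norm of the
longitude of $N$. Barriers drive the graph far up where $N=\be$ and far down
where $N=-\be$. Its rescaled height can therefore replace the latitude of $N$,
at a small cost and with no change of degree.

We keep the regularization parameter positive, so the graph is smooth and
compact in every dimension. Its scalar curvature is controlled only on a long
band. We take a warped product with a two-sphere that is large in the middle
of the band and very small outside it, and apply Theorem~A in dimension $n+2$.

This argument does not need $K$ to be symmetric. In the equality case,
varying $K$ among all $2$-tensors and applying the Hahn--Banach theorem yields
a parallel causal vector, which takes the place of a parallel spinor.

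\medskip
\noindent\textbf{Organization of this paper.}
Section~\ref{sec:prelim} contains the trace-norm lemmas and the localization
of Theorem~A. Section~\ref{sec:jang} excludes strict inequalities, and
Section~\ref{sec:rigidity} proves the three rigidity theorems.
Appendix~\ref{app:static} proves Theorem~\ref{thm:sharp}, and
Appendix~\ref{app:example} gives the example for case (c).

\medskip
\noindent\textbf{Related work.}
The regularized Jang equation is due to Schoen--Yau \cite{SY}. Brendle--Wang
\cite{BW} used it with a fixed parameter, together with the shielding
principle of \cite{LUY}. Proposition~\ref{prop:local} is a shielding
statement of this kind; compare also \cite[Theorem~3.1]{JW}. The boundary
identity \eqref{eq:boundary} is a form of the computation of Wang--Yau
\cite{WY}, and the gradient estimate follows the maximum principle method for
capillary graphs \cite{Korevaar}. Tilted boundary conditions similar to
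\eqref{eq:tilted} occur in the spinorial work \cite{CW2}. Suspension over a
long circle is used in \cite{Llarull,BBCH}. Huang--Lee \cite{HL} used Lagrange
multipliers for the equality case of the spacetime positive mass theorem.
Static convexity appears in \cite{BMW}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{The trace norm.}

\begin{lemm}\label{lem:smooth}
Let $F$ be a Lipschitz map from a closed manifold to a unit sphere, with
$|\md F|_{\tr}\leq\sigma$ for a continuous function $\sigma$. For each
$\eps>0$ there is a smooth map $F'$ to the sphere with $|F'-F|<\eps$ and
$|\md F'|_{\tr}\leq\sigma+\eps$.
\end{lemm}

\begin{proof}
Mollify $F$ in charts as a vector-valued map, obtaining maps $F_i$, and patch
with a partition of unity $\chi_i$. The result has differential
$\sum\chi_i\,\md F_i+\sum\md\chi_i\otimes(F_i-F)$. By convexity, its trace
norm is at most $\sigma+o(1)$. Radial projection to the sphere costs a factor
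$1+o(1)$.
\end{proof}

The limiting case $|U|=1$ of the next lemma is the inequality used for
dimension descent in \cite{WWZ,WWXZ}.

\begin{lemm}\label{lem:polar}
Let $N=\sin\theta\,\omega+\cos\theta\,\be$ be a map from $(\Sigma,g)$ to a
unit sphere, where $0<\theta<\pi$ and $\omega\perp\be$ is a unit vector. Let
$U\in T_x\Sigma$ satisfy $|U|<1$, and put $\bar g^{-1}=g^{-1}-U\otimes U$. If
$N$ is differentiable at $x$, then
\[
 |\md\theta(U)|+\sin\theta\,|\md\omega|_{\tr,\bar g}\leq|\md N|_{\tr,g}.
\]
\end{lemm}

\begin{proof}
Take a singular value decomposition
$\md N=\sum\sigma_aE_a^\flat\otimes\epsilon_a$. Put
$u_a=\langle E_a,U\rangle$ and $t_a=\langle\epsilon_a,\partial_\theta\rangle$.
Then $|E_a^\flat|^2_{\bar g}=1-u_a^2$, and the part of $\epsilon_a$ orthogonal
to $\partial_\theta$ has squared length $1-t_a^2$. The left side is therefore
at most
\[
 \sum\sigma_a\Bigl(|u_at_a|+\sqrt{1-u_a^2}\sqrt{1-t_a^2}\Bigr)
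 \leq\sum\sigma_a.\qedhere
\]
\end{proof}

\noindent\textbf{Two models of hyperbolic space.}
We realize $\bH^n$ as $\{x_0>0\}$ either in $\R^n$ or in
$\bS^n\subset\R^{n+1}$. In both cases the metric is $x_0^{-2}g_0$, where $g_0$
is flat or round, and $\be=-\partial/\partial x_0$. The Gauss map $N_\Omega$
is the outward $g_0$-unit normal. It takes values in $\bS^{n-1}$ or $\bS^n$,
respectively. Put
\[
 \beta_\Omega=\langle N_\Omega,\be\rangle=\partial_\nu\log(1/x_0),\qquad
 S_\Omega=A_\Omega-\beta_\Omega\,\mathrm{Id}.
\]
By the conformal change formula, $S_\Omega$ is $x_0$ times the $g_0$-shape
operator. Thus $|\md N_\Omega(\xi)|=|S_\Omega\xi|$ in the hyperbolic norm. If
$S_\Omega\geq0$ and $(M,g,f)$ is a competitor, then $N=N_\Omega\circ f$
satisfies
\begin{equation}\label{eq:competitor}
 |\md N|_{\tr}\leq(\tr S_\Omega)\circ f\leq H-(n-1)\langle N,\be\rangle .
\end{equation}

In the hemisphere model, $1/x_0=\cosh r$, where $r$ is the distance from the
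pole $o=-\be$. The central projection $y=(x_1,\dots,x_n)/x_0$ turns the metric
into $|\md y|^2-(\md\sqrt{1+|y|^2})^2$ and great spheres into hyperplanes.
Hence $N_\Omega=\sin\theta\,\omega+\cos\theta\,\be$, where $0<\theta<\pi$ and
$\omega$ is the Euclidean Gauss map of $y(\Omega)$. In either model,
$S_\Omega>0$ implies that $\Omega$ is $g_0$-convex and that $N_\Omega$ is an
embedding.

\medskip
\noindent\textbf{Localization.}
For a smooth one-form $X$, identified with a vector field, put
\[
 R_X=R_g+2\dv X-|X|^2,\qquad H_X=H-X(\nu).
\]

\begin{lemm}\label{lem:weighted}
Let $\dim M=m\geq3$, and let $\Phi:\Sigma\to\bS^{m-1}$ be Lipschitz. If
$R_X>0$ and $H_X\geq|\md\Phi|_{\tr}+\delta$ for some $\delta>0$, then
$\deg\Phi=0$.
\end{lemm}

\begin{proof}
By Lemma~\ref{lem:smooth} we may assume that $\Phi$ is smooth. Let
$c=4(m-1)/(m-2)$, and let $u>0$ be the first eigenfunction of $-c\Delta+R_g$
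with boundary condition $\frac c2\partial_\nu u+X(\nu)u=0$. Its eigenvalue is
positive, because
\[
 \int_M(c|\nabla u|^2+R_gu^2)+2\int_\Sigma X(\nu)u^2
 =\int_M\bigl((c-4)|\nabla u|^2+|2\nabla u+uX|^2+R_Xu^2\bigr).
\]
So $u^{4/(m-2)}g$ has positive scalar curvature and boundary mean curvature
$u^{-2/(m-2)}H_X$. The trace norm scales by the same factor, and Theorem~A
applies.
\end{proof}

\begin{prop}\label{prop:local}
Let $\delta>0$ and $L\geq4/\delta$. Let $z\in C^\infty(M)$ satisfy
$|\md z|\leq1$, and let $\Phi:\Sigma\to\bS^{n-1}$ be a Lipschitz map equal to
a constant $p$ on $\{|z|\geq L\}$. If
\[
 R_X\geq0,\qquad H_X\geq|\md\Phi|_{\tr}+\delta
 \qquad\text{on }\{|z|\leq6L\},
\]
then $\deg\Phi=0$.
\end{prop}

\begin{proof}
Extend $\nu$ smoothly to $M$. Let $\chi(z)\geq0$ vanish for $|z|\leq5L$ and
equal $1$ for $|z|\geq6L$. After subtracting a large multiple of $\chi\nu$
from $X$, the boundary inequality holds on all of $\Sigma$, and $R_X\geq0$
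still holds on $\{|z|\leq5L\}$.

Choose $\eps\in(0,L)$ with $R_X>-\eps^{-2}$ on $M$. Let $\eta=\eta(z)>0$ be
smooth, with $|\eta'|\leq\frac12$, equal to $L$ for $|z|\leq2L$ and to $\eps$
for $|z|\geq5L$. Put $l=\log\eta$. On $M\times\bS^2$ take
\[
 \tilde g=g+\eta^2g_{\bS^2},\qquad\tilde X=X+2\,\md l .
\]
The warped product formulas are
\[
 \tilde R=R_g+2\eta^{-2}-4\Delta l-6|\md l|^2,\qquad
 \tilde H=H+2\partial_\nu l,\qquad
 \widetilde{\dv}\tilde X=\dv\tilde X+2\langle\tilde X,\md l\rangle .
\]
They give
\[
 \tilde R_{\tilde X}=R_X+\frac{2(1-|\md\eta|^2)}{\eta^2}\geq R_X+\eta^{-2}>0,
 \qquad\tilde H_{\tilde X}=H_X .
\]

Define $\Psi_0:\Sigma\times\bS^2\to\bS^{n+1}\subset\R^n\times\R^2$ by
\[
 \Psi_0(x,y)=\begin{cases}(y_0\Phi(x),y_1,y_2),&y_0\geq0,\\
 (y_0p,y_1,y_2),&y_0\leq0.\end{cases}
\]
Then $\deg\Psi_0=\pm\deg\Phi$. To see this, replace $\Phi$ by a homotopic
smooth map and count the preimages of $(p',0,0)$ for a regular value
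$p'\neq-p$.

Fix a unit vector $q\perp p$ in $\R^n$. Let $a$ increase linearly in $|z|$
from $0$ at $|z|=L$ to $\pi/2$ at $|z|=2L$, and be constant on either side.
Since $\Phi=p$ wherever $a\neq0$, the map
\[
 \Psi=\cos a\,\Psi_0+\sin a\,(q,0,0)
\]
has values in $\bS^{n+1}$ and is homotopic to $\Psi_0$. It is constant where
$\eta\neq L$. Hence
\[
 |\md\Psi|_{\tr}\leq|\md\Phi|_{\tr}+\frac2L+\frac{\pi}{2L}
 \leq\tilde H_{\tilde X}-\frac\delta{10}.
\]
Lemma~\ref{lem:weighted} gives $\deg\Psi=0$.
\end{proof}

\section{The Jang equation and the strict inequalities}\label{sec:jang}

In this section $K$ is a smooth $2$-tensor, \emph{not necessarily symmetric},
and $\mu,J,P,\alpha$ are given by \eqref{eq:densities}.

\begin{theo}\label{thm:strict}
Suppose that $\mu>|J|$. Let $N:\Sigma\to\bS^{n-1}$ be Lipschitz, let $\be$ be
any unit vector, and let $\delta>0$. Then $\deg N=0$ if either of the
following holds on $\Sigma$:
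\begin{align}
 H-\langle N,\be\rangle P-|\alpha|&\geq|\md N|_{\tr}+\delta,\label{eq:tilted}\\
 H&\geq\sqrt{P^2+|\md N|_{\tr}^2}+\delta.\label{eq:untrapped}
\end{align}
\end{theo}

For $z\in C^\infty(M)$, identify its graph in $M\times\R$ with $M$, and put
\[
 \bar g=g+\md z^2,\quad w=\sqrt{1+|\nabla z|^2},\quad v=\frac{\nabla z}w,\quad
 h=\frac{\Hess z}w,\quad X=\md\log w-K(v,\cdot).
\]
Bars refer to $\bar g$. The graph has unit normal $\bn=v-w^{-1}\partial_t$ and
second fundamental form $h$, and $\md\log w=h(v,\cdot)$. The Jang operator is
\[
 \mathcal J(z)=\tr_{\bar g}(h-K)=\dv v-\tr K+K(v,v).
\]
Along $\Sigma$, write
\[
 v=\cos\theta\,\nu+\sin\theta\,U,\qquad0<\theta<\pi,\qquad
 U=\frac{\nabla^\Sigma z}{\sqrt{1+|\nabla^\Sigma z|^2}} .
\]
We call $\theta$ the contact angle. The metrics induced on $\Sigma$ satisfy
$\bar g^{-1}=g^{-1}-U\otimes U$.

\begin{lemm}\label{lem:identities}
With $\Theta=\mathcal J(z)$, we have
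\begin{align}
 \bar R_X&\geq2(\mu-|J|)+2\Theta\tr_{\bar g}K+2\,\md\Theta(v),
 \label{eq:interior}\\
 \sin\theta\,\bar H_X&=H-\cos\theta\,(P+\Theta)+\md\theta(U)
 +\sin\theta\,\alpha(U).\label{eq:boundary}
\end{align}
If the polar angle of a sphere-valued map
$N=\sin\theta\,\omega+\cos\theta\,\be$ equals the contact angle on an open
subset of $\Sigma$, then on that set
\begin{equation}\label{eq:longitude}
 \sin\theta\,\bigl(\bar H_X-|\md\omega|_{\tr,\bar g}\bigr)
 \geq H-\langle N,\be\rangle P-|\alpha|-|\md N|_{\tr}-|\Theta| .
\end{equation}
\end{lemm}

\begin{proof}
Split $K=K^s+K^a$ into symmetric and skew parts. Let $\mu^s,J^s,X^s$ be the
quantities formed with $K^s$. The Schoen--Yau identity \cite{SY}, in the form
for general $\Theta$ used in \cite{BW}, is
\[
\begin{split}
 \bar R+2\,\overline{\dv}X^s-2|X^s|^2_{\bar g}
 ={}&2(\mu^s-J^s(v))+|h-K^s|^2_{\bar g}\\
 &+\Theta^2+2\Theta\tr_{\bar g}K+2\,\md\Theta(v).
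\end{split}
\]
We have $X=X^s-B$, where $B=K^a(\bn,\cdot)$ and $K^a$ is pulled back to
$M\times\R$. In an orthonormal frame $E_i$ of the graph,
\[
 \overline{\dv}B=\sum_i(\nabla_{E_i}K^a)(\bn,E_i)=(\dv K^a)(v),
\]
because the terms containing $h$ vanish by skew-symmetry. Moreover,
\[
 2|X^s|_{\bar g}^2-|X|_{\bar g}^2\geq-2|B|_{\bar g}^2\geq-|K^a|^2
 =2\mu-2\mu^s.
\]
This proves \eqref{eq:interior}.

The outward conormal $\bar\nu$ of the graph lies over
$\sin\theta\,\nu-\cos\theta\,U$, and
$\nu=\cos\theta\,\bn+\sin\theta\,\bar\nu$ in $M\times\R$. The unit normal of
the boundary of the graph within $\Sigma\times\R$ has horizontal part $U$.
Tracing $\nabla\nu$ over this boundary gives
\begin{equation}\label{eq:trace-nu}
 H-A(U,U)=\cos\theta\,\bigl(\tr_{\bar g}h-h(\bar\nu,\bar\nu)\bigr)
 +\sin\theta\,\bar H .
\end{equation}
Differentiating $\langle\bn,\nu\rangle=\cos\theta$ along $U$ gives
$h(U,\bar\nu)+A(U,U)=-\md\theta(U)$. As vectors on $M$, we have
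$\sin\theta\,v=\cos\theta\,\bar\nu+U$. Therefore
\begin{equation}\label{eq:logw}
 \sin\theta\,\partial_{\bar\nu}\log w
 =\cos\theta\,h(\bar\nu,\bar\nu)-A(U,U)-\md\theta(U).
\end{equation}
Combining \eqref{eq:trace-nu} and \eqref{eq:logw},
\[
 \sin\theta\,\bar H_X=H-\cos\theta\tr_{\bar g}h+\md\theta(U)
 +\sin\theta\,K(v,\bar\nu).
\]
Now substitute $\tr_{\bar g}h=\Theta+P+K(\nu,\nu)-K(v,v)$ and
\[
 \cos\theta\,K(v,v)+\sin\theta\,K(v,\bar\nu)=K(v,\nu)
 =\cos\theta\,K(\nu,\nu)+\sin\theta\,\alpha(U).
\]
This proves \eqref{eq:boundary}, and Lemma~\ref{lem:polar} gives
\eqref{eq:longitude}.
\end{proof}

\begin{prop}\label{prop:existence}
For every $\tau>0$, the equation $\mathcal J(z)=\tau z$ has a solution
$z\in C^\infty(M)$ under either boundary condition:
\begin{enumerate}
\item[(i)] $\langle v,\nu\rangle=\beta$, where $\beta\in C^\infty(\Sigma)$ and
$|\beta|<1$;
\item[(ii)] $z=0$, provided that $H>|P|$.
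\end{enumerate}
\end{prop}

\begin{proof}
We use the continuity method for the data $(sK,s\beta)$, $0\leq s\leq1$,
starting from $z=0$. The linearized equation has zeroth-order coefficient
$-\tau$, with an oblique or Dirichlet boundary condition, so it is uniquely
solvable. It suffices to bound $|z|+w$ independently of $s$. Indeed, the
$C^{1,\gamma}$ estimates for uniformly elliptic conormal problems
\cite[Chapter~10]{LU} and Dirichlet problems \cite[Theorem~13.7]{GT}, followed
by Schauder theory, then bound all derivatives. We suppress $s$, and allow
constants to depend on $\tau$. Let $d\in C^\infty(M)$ agree with the distance
from $\Sigma$ near $\Sigma$.

Consider (i). For large $\Lambda$, the function $\psi=-\Lambda d$ has
$\langle v_\psi,\nu\rangle>|\beta|$. For fixed tangential gradient,
$\langle v,\nu\rangle$ increases with $\partial_\nu z$. So $z-\psi$ has no
maximum on $\Sigma$. At an interior maximum, $\tau z\leq\mathcal J(\psi)$.
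This bounds $z$ from above, and $-\psi$ gives a lower bound.

The mean curvature $\mathcal H=\tr K-K(\bn,\bn)+\tau z$ of the graph is now
bounded, and $|\bar\nabla\mathcal H|\leq C(1+|h|)$. Here and below norms refer
to $\bar g$. The tangential part $\partial_t^\top$ lies over $v/w$, and
$\nabla_{\partial_t^\top}\bn=w^{-1}\bar\nabla\log w$. Hence
\[
 w\langle\bar\nabla\mathcal H,\partial_t\rangle
 \geq\tau(w-1)-C(1+|\bar\nabla\log w|).
\]
The Jacobi equation
$\bar\Delta w^{-1}+(|h|^2+\Ric(\bn,\bn))w^{-1}
=-\langle\bar\nabla\mathcal H,\partial_t\rangle$ then gives
\begin{equation}\label{eq:jacobi}
 \bar\Delta\log w\geq\tau(w-1)+|h|^2+|\bar\nabla\log w|^2
 -C(1+|\bar\nabla\log w|).
\end{equation}

Extend $\beta\nu$ to a vector field $Z$ on $M$ with $|Z|<1$, and put
$q=1-\langle\bn,Z\rangle$. Then $C^{-1}\leq q\leq2$ and
$|\bar\nabla q|\leq C(1+|h|)$. By the Codazzi equation,
$\bar\Delta q=|h|^2(1-q)+O(1+|h|)$. Thus
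\begin{equation}\label{eq:wq}
\begin{split}
 \bar\Delta\log(wq)\geq{}&\tau(w-1)+\frac{|h|^2}q
 +|\bar\nabla\log w|^2-|\bar\nabla\log q|^2\\
 &-C(1+|h|+|\bar\nabla\log w|).
\end{split}
\end{equation}
On $\Sigma$ we have $q=\sin^2\theta$ and
$\partial_{\bar\nu}q=-\sin\theta\cos\theta\,h(\bar\nu,\bar\nu)+O(1)$. By
\eqref{eq:logw}, the terms in $h(\bar\nu,\bar\nu)$ cancel in
$\partial_{\bar\nu}\log(wq)$, which is therefore bounded. Since
$\partial_{\bar\nu}d=-\sin\theta$, the function $\log(wq)+\Lambda d$ attains
its maximum in the interior for a large fixed $\Lambda$. At that point
$\bar\nabla\log w=-\bar\nabla\log q+O(1)$. Since $\bar\Delta d$ is bounded,
\eqref{eq:wq} yields
\[
 0\geq\tau(w-1)+\tfrac12|h|^2-C(1+|h|).
\]
This bounds $w$ there, and hence everywhere.

In case (ii), the maximum principle bounds $|z|$. On a thin collar of
$\Sigma$, the inequality $H>|P|$ gives
$\mathcal J(\Lambda d)<0<\mathcal J(-\Lambda d)$ for all large $\Lambda$. By
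comparison, $|z|\leq\Lambda d$ on the collar for a large fixed $\Lambda$. This
bounds $w$ on $\Sigma$, and \eqref{eq:jacobi} bounds it at an interior
maximum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
For $\Theta=\tau z$ we have $\md\Theta(v)\geq0$. So, for fixed $L$ and small
$\tau$, \eqref{eq:interior} gives
\begin{equation}\label{eq:band}
 \bar R_X\geq0\quad\text{on }\{|z|\leq6L\}.
\end{equation}
Note also that $|\md z|_{\bar g}\leq1$.

Assume \eqref{eq:untrapped}, and take the solution with $z|_\Sigma=0$. On
$\Sigma$ we have $U=0$ and $\Theta=0$, and the induced metric is unchanged.
By \eqref{eq:boundary},
\begin{equation}\label{eq:dirichlet}
 \bar H_X=\frac{H-P\cos\theta}{\sin\theta}\geq\sqrt{H^2-P^2}.
\end{equation}
The right side is at least $|\md N|_{\tr}+\delta$. Proposition~\ref{prop:local},
applied to $\bar g$ with $\Phi=N$, gives $\deg N=0$.

Now assume \eqref{eq:tilted}. By Lemma~\ref{lem:smooth} and a small rotation,
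and after decreasing $\delta$, we may assume that $N$ is smooth and that
$\pm\be$ are regular values. Away from their finitely many preimages, write
$N=\sin\vartheta\,\omega+\cos\vartheta\,\be$.

\emph{Step 1: barriers at the poles.}
Let $N(p)=\be$, and put $T=(\md N_p^*\md N_p)^{1/2}>0$. By \eqref{eq:tilted},
there are $\lambda>1$ and $c>0$ with $H(p)-P(p)-\lambda\tr T>2c$. Use Fermi
coordinates $(y,d)$, where $y$ are normal coordinates of $\Sigma$ at $p$. For
small $r>0$, put
\[
 \rho=r^2-d-\tfrac\lambda2\langle Ty,y\rangle,\qquad
 D_p=\{\rho\geq0\},\qquad\psi=\sqrt{2\rho/c}.
\]
Then $v_\psi=\nabla\rho/\sqrt{|\nabla\rho|^2+2c\rho}$. As $r\to0$, uniformly
on $D_p$,
\[
 v_\psi\to\nu(p),\qquad\dv v_\psi\to H(p)-\lambda\tr T-c .
\]
On $D_p\cap\Sigma$ we have
$\langle v_\psi,\nu\rangle=(1+|\nabla^\Sigma\rho|^2+2c\rho)^{-1/2}$, while
\[
 |\nabla^\Sigma\rho|=\lambda|Ty|(1+o(1)),\qquad\tan\vartheta=|Ty|(1+o(1)).
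\]
We can therefore fix $r$ so that
\begin{equation}\label{eq:barrier}
 \mathcal J(\psi)\geq c\ \text{ on }\{\rho>0\},\qquad
 \langle v_\psi,\nu\rangle<\langle N,\be\rangle\ \text{ on }D_p\cap\Sigma .
\end{equation}
At the preimages of $-\be$, make the same construction for $(-K,-\be)$.

Choose a smooth $\beta$ with $|\beta|<1$ that equals $\langle N,\be\rangle$
outside the sets $D_p$. Take it so close to $\langle N,\be\rangle$ that the
strict boundary inequalities in \eqref{eq:barrier} persist. Let $z$ be given
by Proposition~\ref{prop:existence}(i).

Suppose that $N(p)=\be$, and consider a maximum point of $\psi-z$ on $D_p$. It
does not lie in $\{\rho=0\}$: from there, $\psi$ grows like a square root
along the coordinate segment towards $p$. It does not lie on $\Sigma$, since
$\langle v_\psi,\nu\rangle<\beta$. Hence
$\tau z=\mathcal J(z)\geq\mathcal J(\psi)\geq c$ at that point, and
\[
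 z\geq c/\tau-\max\psi\quad\text{on }D_p .
\]
The symmetry $(z,K,\beta)\mapsto(-z,-K,-\beta)$ gives the opposite bound when
$N(p)=-\be$.

Put $L=16/\delta$. Fix $\tau$ so small that \eqref{eq:band} holds,
$6L\tau\leq\delta/4$, and $\pm z>6L$ on $D_p$ whenever $N(p)=\pm\be$.

\emph{Step 2: the boundary map on the graph.}
Near $\Sigma\cap\{|z|\leq6L\}$ the contact angle equals $\vartheta$. On this
set, \eqref{eq:longitude} gives
\[
 \bar H_X\geq|\md\omega|_{\tr,\bar g}+\tfrac34\delta .
\]
Let $a=\pi(1-z/L)$, truncated to $[0,2\pi]$. Fix a unit vector
$\omega_0\perp\be$, and define
\[
 \Phi=\begin{cases}\sin a\,\omega+\cos a\,\be,&z\geq0,\\
 \sin a\,\omega_0+\cos a\,\be,&z\leq0.\end{cases}
\]
This map is Lipschitz. It equals $\be$ on $\{|z|\geq L\}$, which is a
neighborhood of the points where $\omega$ is undefined. On $\{|z|\leq6L\}$,
\[
 |\md\Phi|_{\tr,\bar g}\leq|\md\omega|_{\tr,\bar g}+\pi/L\leq\bar H_X-\delta/2 .
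\]
Proposition~\ref{prop:local} shows that $\deg\Phi=0$.

Deforming $a$ linearly to $a_0=\min\{a,\pi\}$ takes $\Phi$ to
$\sin a_0\,\omega+\cos a_0\,\be$. We have $a_0=0$ near $N^{-1}(\be)$ and
$a_0=\pi$ near $N^{-1}(-\be)$. So linear interpolation between $a_0$ and
$\vartheta$ continues this to a homotopy from $\Phi$ to $N$. Hence $\deg N=0$.
\end{proof}

\section{The rigidity theorems}\label{sec:rigidity}

A \emph{boundary constraint} is a compact set $\mathcal C$ of quadruples
$(x,\xi,\beta,\sigma)$, where $x\in\Sigma$, $\xi\in T_x\Sigma$, and
$\beta,\sigma\in\R$. Given a smooth function $\varphi$ and an arbitrary smooth
$2$-tensor $k$, consider the data $g'=e^{2\varphi}g$ and $K'=e^\varphi(K+k)$.
Define on $\mathcal C$
\[
 b_{\varphi,k}=e^\varphi\bigl(H'-\beta P'+\alpha'(e^{-\varphi}\xi)\bigr)-\sigma .
\]
We call $\mathcal C$ \emph{critical} for $(g,K)$ if $b_{0,0}\geq0$, while no
pair $(\varphi,k)$ satisfies both $\mu'>|J'|_{g'}$ on $M$ and
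$b_{\varphi,k}>0$ on $\mathcal C$.

\begin{prop}\label{prop:multiplier}
Let $K$ be symmetric with $\mu\geq|J|$, and let $\mathcal C$ be critical.
There are a smooth function $V>0$ and a smooth vector field $Y$ on $M$ with
\begin{equation}\label{eq:parallel}
 |Y|\leq V,\qquad\nabla Y=VK,\qquad\md V=K(Y,\cdot).
\end{equation}
In particular, $V^2-|Y|^2$ is constant. There is also a measure $m\geq0$ on
$\{b_{0,0}=0\}\subset\mathcal C$ such that the projections of $m$, $\beta m$,
and $\xi m$ to $\Sigma$ have densities $V$, $\langle Y,\nu\rangle$, and
$Y^\top$.
\end{prop}

\begin{proof}
For the pair $(s\varphi,sk)$, the conformal change formulas give
\[
\begin{gathered}
 e^{2s\varphi}(\mu'-|J'|_{g'})=\min_{|\xi|\leq1}\bigl(\mu-J(\xi)+s\ell_1\bigr)
 +O(s^2),\\
 b_{s\varphi,sk}=b_{0,0}+s\ell_2,
\end{gathered}
\]
where
\begin{align*}
 \ell_1&=-(n-1)\bigl(\Delta\varphi+K(\nabla\varphi,\xi)\bigr)
 +\tr K\tr k-\langle K,k\rangle-(\dv k-\md\tr k)(\xi),\\
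 \ell_2&=(n-1)\partial_\nu\varphi-\beta\tr_\Sigma k+k(\xi,\nu).
\end{align*}
Regard $(\ell_1,\ell_2)$ as a continuous function on the compact space
\[
 \{(x,\xi)\in TM:|\xi|\leq1,\ \mu=J(\xi)\}\ \sqcup\ \{b_{0,0}=0\}.
\]
If it were positive, both inequalities would be strict for small $s>0$. So the
linear space of these functions misses the open cone of positive functions. By
the Hahn--Banach theorem, it is annihilated by a nonzero pair of nonnegative
measures $(m_1,m)$.

Let $\mathsf V,\mathsf Y$ be the projections of $m_1,\xi m_1$ to $M$, so that
$|\mathsf Y|\leq\mathsf V$. Then, for all $\varphi$ and $k$,
\begin{gather}
 \int\Delta\varphi\,\md\mathsf V+\int K(\nabla\varphi,\md\mathsf Y)
 =\int\partial_\nu\varphi\,\md m,\label{eq:dual1}\\
\begin{split}
 \int(\tr K\tr k-\langle K,k\rangle)\,\md\mathsf V
 &-\int(\dv k-\md\tr k)(\md\mathsf Y)\\
 &=\int\bigl(\beta\tr_\Sigma k-k(\xi,\nu)\bigr)\,\md m .
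\end{split}\label{eq:dual2}
\end{gather}

We first prove regularity. For a smooth function $u$ of mean zero, solve
$\Delta\varphi=u$ with $\partial_\nu\varphi=0$. For $q>n$ we have
$\|\nabla\varphi\|_\infty\leq C\|u\|_{L^q}$. By \eqref{eq:dual1},
$|\int u\,\md\mathsf V|\leq C\|u\|_{L^q}$. Thus $\mathsf V$ has a density
$V\in L^p(M)$, where $p=q/(q-1)$, and $\mathsf Y$ has a density $Y$ with
$|Y|\leq V$.

Testing \eqref{eq:dual2} with $k$ supported in the interior shows that the
distribution $T=\nabla Y-VK$ satisfies $T=(\tr T)g$. This is where
nonsymmetric $k$ is used. Since $n\geq2$, we get $\nabla Y=VK$, so
$Y\in W^{1,p}(M)$. The Neumann problem
\[
 \Delta V_1=\dv(KY),\qquad\partial_\nu V_1=K(Y,\nu)
\]
has a solution in $W^{2,p}(M)$. By \eqref{eq:dual1}, $V-V_1$ is orthogonal to
all smooth functions of mean zero, and so is constant. Hence $V\in W^{2,p}$
and $Y\in W^{3,p}$. Iterating, $V$ and $Y$ are smooth up to $\Sigma$.

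Integration by parts turns the left sides of \eqref{eq:dual1} and
\eqref{eq:dual2} into
\[
 \int_\Sigma V\partial_\nu\varphi,\qquad
 \int_\Sigma\bigl(\langle Y,\nu\rangle\tr_\Sigma k-k(Y^\top,\nu)\bigr).
\]
This identifies the three boundary densities. It also shows that
$V\not\equiv0$, since otherwise both measures would vanish.

The field $E=\nabla V-KY$ is divergence free and tangent to $\Sigma$, while
$VE=\frac12\nabla(V^2-|Y|^2)$ is a gradient. Hence $\int_MV|E|^2=0$, and $E=0$
where $V>0$. At an interior zero of $V$, both $\nabla V$ and $Y$ vanish. So
$E=0$ everywhere. Finally, $|\nabla V|\leq|K|V$ and $V\not\equiv0$ imply
$V>0$.
\end{proof}

We first apply this to the Euclidean problem. The spin case of the following
statement is contained in \cite{BBCH}.

\begin{prop}\label{prop:euclid}
Suppose that $R_g\geq0$ and $H\geq|\md N|_{\tr}$ for a Lipschitz map
$N:\Sigma\to\bS^{n-1}$ of nonzero degree. Then $(M,g)$ is isometric to a
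convex domain in $\R^n$ with Gauss map $N$.
\end{prop}

\begin{proof}
Let $\be_1,\dots,\be_n$ be the standard basis. By Theorem~\ref{thm:strict},
each constraint
\[
 \bigl\{(x,\xi,\langle N(x),\be_i\rangle,H(x)):|\xi|\leq1\bigr\}
\]
is critical for $(g,0)$. In Proposition~\ref{prop:multiplier} the function $V$
is then constant. We obtain parallel fields $Y_i$ with $|Y_i|\leq1$ and
$\langle Y_i,\nu\rangle=\langle N,\be_i\rangle$.

The map $N$ is onto. At a point where $N=\be_i$ we have $Y_i=\nu$, and hence
$\langle Y_i,Y_j\rangle=\delta_{ij}$. So the $Y_i$ form a parallel orthonormal
frame, in which $\nu$ has components $N$. In particular $N$ is smooth, and
$\tr A\geq|\md N|_{\tr}=|A|_{\tr}$ gives $A\geq0$.

The dual coframe integrates to a local isometry from the universal cover of
$M$ to $\R^n$. Since the boundary is locally convex, shortest curves are
mapped to line segments. The map is therefore an isometry onto a closed convex
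set. Deck transformations preserve the frame and so act by translations. A
nonzero translation preserving a convex set is orthogonal to all its outward
normals. As $N$ is onto, the deck group is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Put $\beta=\langle N,\be\rangle$ and $\sigma=H-(n-1)\beta$. By
Theorem~\ref{thm:strict}, the constraint
$\{(x,\xi,\beta(x),\sigma(x)):|\xi|\leq1\}$ is critical for $(g,K)$ with
$K=g$. Proposition~\ref{prop:multiplier} gives $V>0$ with
\begin{equation}\label{eq:V}
 \Hess V=Vg,\qquad|\nabla V|\leq V,\qquad\partial_\nu V=\beta V .
\end{equation}
The metric $\hat g=V^{-2}g$ satisfies
\[
\begin{gathered}
 \hat R=V^2\bigl(R_g+n(n-1)\bigr)+n(n-1)(V^2-|\nabla V|^2)\geq0,\\
 \hat H=V\sigma\geq|\md N|_{\tr,\hat g}.
\end{gathered}
\]
By Proposition~\ref{prop:euclid}, $(M,\hat g)$ is a convex Euclidean domain
with Gauss map $N$. Thus $\hat R=0$, so $|\nabla V|=V$, and
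\[
 \Hess_{\hat g}V^{-1}=V^{-3}(|\nabla V|^2-V^2)g=0 .
\]
The affine function $V^{-1}$ has normal derivative $-\langle N,\be\rangle$, so
its gradient is $-\be$. After a translation, $V^{-1}=x_0$ and
$g=x_0^{-2}g_{\mathrm{Euc}}$.

For a competitor of a parabolically convex domain, apply this to
$N=N_\Omega\circ f$, using \eqref{eq:competitor}. Then $g$ is hyperbolic and
the two ends of \eqref{eq:competitor} agree. Hence $H=H_\Omega\circ f$.
\end{proof}

\begin{lemm}\label{lem:hyperboloid}
Suppose that $V>0$, $\Hess V=Vg$, and $V^2-|\nabla V|^2=1$. If
$(M,g+\md V^2)$ is a domain in $\R^n$ with coordinates $y$, then
$V=\sqrt{1+|y|^2}$ after a translation. Thus $(M,g)$ is a domain in the
hemisphere model, with $V=1/x_0$ and central projection $y$.
\end{lemm}

\begin{proof}
For $z=V$ we have $w=V$ and $h=g$. Therefore
$\Hess_{\bar g}V=h/w=(\bar g-\md V^2)/V$, that is,
$\Hess_{\bar g}V^2=2\bar g$. After a translation, $V^2=|y|^2+c$. The identity
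$|\md V|_{\bar g}^2=1-V^{-2}$ gives $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:listing}]
Put $\sigma_0=\sqrt{H^2-P^2}\geq|\md F|_{\tr}$, and consider
\[
 \mathcal C=\{(x,0,\cos t,\sigma_0(x)\sin t):x\in\Sigma,\ 0\leq t\leq\pi\}.
\]
Here $b_{0,0}\geq0$, and $b_{\varphi,k}>0$ means
$H'>\sqrt{P'^2+e^{-2\varphi}\sigma_0^2}$. So $\mathcal C$ is critical by
Theorem~\ref{thm:strict}. Proposition~\ref{prop:multiplier} gives $(V,Y)$ with
$Y^\top=0$.

The open set $\{\sigma_0>0\}$ is nonempty, since $\deg F\neq0$. Over it,
$b_{0,0}=0$ forces $\cos t=P/H$, so $|Y|=V|P|/H<V$ there. We may therefore
normalize $V^2-|Y|^2=1$.

By \eqref{eq:parallel}, locally $Y=\nabla z$, with $w=V$, $h=K$, $\Theta=0$,
$X=0$, and $U=0$. The metric $\bar g=g+Y^\flat\otimes Y^\flat$ is globally
defined. By \eqref{eq:interior} and \eqref{eq:dirichlet}, it has $\bar R\geq0$
and $\bar H\geq|\md F|_{\tr,\bar g}$. Proposition~\ref{prop:euclid} identifies
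$(M,\bar g)$ with a convex domain with Gauss map $F$. In particular, $M$ is
simply connected and $\Sigma$ is connected. So $z$ exists globally and can be
taken to vanish on $\Sigma$.

If $K=g$, then $Y=\nabla V$ and $V$ is constant on $\Sigma$. By
Lemma~\ref{lem:hyperboloid}, $M$ is a geodesic ball and $F=y/|y|$.
\end{proof}

\begin{lemm}\label{lem:congruent}
Let $\Omega,\Omega'$ be domains in the same model, with $S_\Omega>0$. If
$(\Omega',f)$ is a competitor for $\Omega$ and $N_{\Omega'}=N_\Omega\circ f$,
then $f$ extends to an isometry $\Omega'\to\Omega$.
\end{lemm}

\begin{proof}
Since $N_\Omega$ is an embedding, $f$ is smooth. Write $S=S_\Omega\circ f$ and
$S'=S_{\Omega'}$. As $\beta_{\Omega'}=\beta_\Omega\circ f$,
\[
 \tr S\leq\tr S'\leq|S'|_{\tr}=|S\,\md f|_{\tr}
 \leq\sum_iS_i|\md f^*E_i|\leq\tr S,
\]
where $E_i$ is an orthonormal eigenbasis of $S$ with eigenvalues $S_i$. So
$S'\geq0$ and $|\md f^*E_i|=1$ for all $i$. Because $f$ is $1$-Lipschitz,
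$\md f$ is an isometry. From $|S'\xi|=|S\,\md f(\xi)|$ we get $S'=f^*S>0$.
Hence $N_{\Omega'}$, and with it $f$, is injective. Thus $f$ is a
diffeomorphism preserving both fundamental forms. By Bonnet's theorem it is
the restriction of an isometry of $\bH^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Case (b) follows from \eqref{eq:competitor}, Theorem~\ref{thm:gauss}, and
Lemma~\ref{lem:congruent}.

For (a), let $G(q)$ be the ideal endpoint of the inward normal geodesic at
$q\in\partial\Omega$. In a principal direction with curvature $\kappa$, the
Jacobi field along this geodesic is $\cosh t-\kappa\sinh t$ times a parallel
field. So $\md G$ is singular exactly where $1$ is a principal curvature. By
Sard's theorem, there is a half-space model in which $\infty$ is a regular
value of $G$. In it $\beta_\Omega\leq1$, with equality only on
$G^{-1}(\infty)$, where $A_\Omega>1$. Hence $S_\Omega>0$, and (b) applies.

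For (c), use the hemisphere model with pole $o=-\be$. Put
$\lambda=H_\Omega/(2(n-1))$. The hypothesis says that $\lambda>1$ and that the
eigenvalues $S_i$ of $S_\Omega$ are at least $1/\lambda$.

\emph{Step 1: a loop of maps.}
Let $x:\partial\Omega\to\bS^n$ be the inclusion. For $0\leq u\leq1$, let $c_u$
be the map of the hemisphere that multiplies spherical distance from $o$ by
$u$. It is $1$-Lipschitz for the round metric. Form a loop
$\mathcal N:\partial\Omega\times\bS^1\to\bS^n$ from four paths:
\begin{enumerate}
\item $c_u\circ x$, with $u$ going from $0$ to $1$;
\item $\cos t\,N_\Omega+\sin t\,x$, with $t$ going from $\pi/2$ to $-\pi/2$;
\item $-c_u\circ x$, with $u$ going from $1$ to $0$;
\item constant maps, going from $\be$ back to $-\be$.
\end{enumerate}
The construction depends continuously on the spherically convex domain
$\Omega$. We may thus compute the degree for a ball centered at $o$. There,
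during (1)--(3), each point moves from $-\be$ along its own great circle, with
total signed displacement $\pi$. Hence $\deg\mathcal N=\pm1$.

For each map $\mathcal N_t$ of the loop, put
\[
 \beta_t=\langle\mathcal N_t,\be\rangle,\qquad
 \sigma_t=|\md\mathcal N_t|_{\tr},\qquad
 b_t=H_\Omega-(n-1)\beta_t-\sigma_t .
\]
We claim that $b_t>0$, except at $t=0$ in (2), where $\mathcal N_0=N_\Omega$
and $b_0=0$. The singular values of $\md x$ equal $x_0\leq1$. So on (1), (3),
and (4), we have $b_t\geq H_\Omega-2(n-1)>0$. On (2), the singular values of
$\md\mathcal N_t$ are $|S_i\cos t+x_0\sin t|$, and
\[
 b_t=(1-\cos t)H_\Omega-2\sum_i\max\{0,-S_i\cos t-x_0\sin t\}.
\]
For $t\neq0$ each maximum is less than $\lambda(1-\cos t)$, because
\[
 (\lambda-\lambda^{-1})\cos t+|\sin t|
 \leq\sqrt{\lambda^2-1+\lambda^{-2}}<\lambda .
\]
This proves the claim.

\emph{Step 2: the multiplier.}
Let $(M,g,f)$ be a competitor, take $K=g$, and put
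\[
 \mathcal C=\bigl\{(q,\xi,\beta_t(f(q)),\sigma_t(f(q))):
 q\in\Sigma,\ |\xi|\leq1,\ t\in\bS^1\bigr\}.
\]
Then $b_{0,0}=H-H_\Omega\circ f+b_t\circ f\geq0$. Suppose that some $(g',K')$
made both inequalities strict. Take the Riemannian product of $(M,g')$ with a
circle, and pull back $K'$. This does not change $\mu',J',H',P',\alpha'$. The
derivative of $\mathcal N\circ(f\times\mathrm{id})$ along the circle tends to
zero as its length grows. For a long circle, this map of nonzero degree
satisfies \eqref{eq:tilted}, contradicting Theorem~\ref{thm:strict} in
dimension $n+1$.

So $\mathcal C$ is critical. By Step~1, $\beta=\beta_\Omega\circ f$ on
$\{b_{0,0}=0\}$. Proposition~\ref{prop:multiplier} gives $V>0$ satisfying
\eqref{eq:V} with this $\beta$.

\emph{Step 3: identification.}
Since $|\beta|<1$, we have $|\nabla V|<V$ at a minimum point of $V$. Normalize
$V^2-|\nabla V|^2=1$, and take $z=V$. Then $h=K$, $\Theta=0$, and $X=0$. The
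contact angle $\theta$ is the polar angle of
\[
 N_\Omega\circ f=\sin\theta\,\omega+\cos\theta\,\be ,
\]
and $\deg\omega=\pm\deg f\neq0$. By \eqref{eq:interior}, \eqref{eq:longitude},
and \eqref{eq:competitor}, we have $\bar R\geq0$ and
$\bar H\geq|\md\omega|_{\tr,\bar g}$.

Proposition~\ref{prop:euclid} and Lemma~\ref{lem:hyperboloid} identify $(M,g)$
with a domain $\Omega'$ in the hemisphere model whose central projection has
Gauss map $\omega$. Also $\beta_{\Omega'}=\partial_\nu\log V=\cos\theta$. Thus
$N_{\Omega'}=N_\Omega\circ f$, and Lemma~\ref{lem:congruent} completes the
proof.
\end{proof}

\appendix

\section{Static convexity and a convex counterexample}\label{app:static}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\Omega$ be extremal, and let $g$ be its hyperbolic metric. For a
symmetric tensor $k$, the first variations along $g+sk$ are
\begin{align*}
 \dot R&=-\Delta\tr k+\dv\dv k+(n-1)\tr k,\\
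 2\dot H&=(\md\tr k-\dv k)(\nu)
 -\dv_{\partial\Omega}\bigl(k(\nu,\cdot)^\top\bigr)-\langle A_\Omega,k\rangle .
\end{align*}
The three quantities $\dot R$, $\dot H$, and $k|_{T\partial\Omega}$ cannot all
be positive. Otherwise $(\Omega,g+sk,\mathrm{id})$ would be a competitor with
strict inequalities for small $s>0$. The Hahn--Banach theorem gives measures
$\mathsf V\geq0$ on $\Omega$ and $\mathsf a\geq0$ on $\partial\Omega$, and a
positive semidefinite tensor-valued measure $\Pi$ on $\partial\Omega$, not all
zero, with
\[
 \int\dot R\,\md\mathsf V+2\int\dot H\,\md\mathsf a
 +\int\langle k,\md\Pi\rangle=0\quad\text{for all }k .
\]
In the interior, $\mathsf V$ solves $\Hess V-(\Delta V)g+(n-1)Vg=0$, which is
equivalent to $\Hess V=Vg$. So it is given there by a linear function
$V\geq0$ of the hyperboloid coordinates. For this function, integration by
parts gives
\[
 \int_\Omega V\dot R+2\int_{\partial\Omega}V\dot H
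 +\int_{\partial\Omega}\langle VA_\Omega-(\partial_\nu V)g,
 k|_{T\partial\Omega}\rangle=0 .
\]
Subtract the two identities. Let $d$ be the distance from $\partial\Omega$,
and let $\psi$ be any smooth function supported in a thin collar. Taking
$k=\psi d^2g$ shows that $\mathsf V(\partial\Omega)=0$. Taking $k=\psi d\,g$
then shows that $\mathsf a$ has density $V$. Consequently $\Pi$ has density
$VA_\Omega-(\partial_\nu V)g$. This proves \eqref{eq:static}, and
$V\not\equiv0$ because the measures are not all zero.

For the example, let $B=\{\sum y_i^4\leq\eps^4\}$ in the Klein model, with
$\eps$ small. It is smooth, convex, and symmetric about the origin $o$. At
$q=(\eps,0,\dots,0)$ its normal is radial and its second fundamental form
vanishes. Choose $\rho>0$ with $\tanh\rho>\kappa$, and let $\Omega$ be the
closed $\rho$-neighborhood of $B$. If $\kappa_i\geq0$ are the principal
curvatures of $\partial B$, those of $\partial\Omega$ are
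\[
 \frac{\kappa_i+\tanh\rho}{1+\kappa_i\tanh\rho}\geq\tanh\rho>\kappa .
\]
Suppose that $V$ satisfied \eqref{eq:static}. Its average under the reflection
in $o$ would satisfy \eqref{eq:static} as well, and this average is a positive
multiple of $\cosh r$. But at the point of $\partial\Omega$ over $q$ we have
$r>\rho$, and every principal curvature equals
\[
 \tanh\rho<\tanh r=\partial_\nu\log\cosh r .
\]
So $\Omega$ is not static convex, and hence not extremal.
\end{proof}

\section{A rigid domain that is not parabolically convex}\label{app:example}

\begin{prop}
For every $n\geq3$, some domain satisfies condition \textup{(c)} of
Theorem~\ref{thm:main} and is not parabolically convex.
\end{prop}

\begin{proof}
Round off the two tips and the rim of a double cone of revolution in $\R^n$.
Since $n\geq3$, this gives a smooth convex body $B$ with positive mean
curvature. Its smallest principal curvature vanishes on two conical bands,
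whose normals lie in no closed hemisphere. So there are $c>0$ and finitely
many points $q_j$ on these bands with $\max_j\langle N_B(q_j),\xi\rangle\geq c$
for every unit vector $\xi$.

Let $\gamma$ be the gauge function of $B$ about its center. In the Klein model
put
\[
 \Omega_\eps=\eps\cdot\{y:\gamma(y)+\eps^{3/2}|y|^2\leq1\}.
\]
Both hyperbolic fundamental forms of $\partial\Omega_\eps$ agree with the
Euclidean ones up to factors $1+O(\eps^2)$. Hence, for some $c'>0$,
\[
 H_{\Omega_\eps}\geq c'\eps^{-1},\qquad A_{\Omega_\eps}\geq c'\eps^{1/2},\qquad
 \partial_\nu\log\cosh r=O(\eps).
\]
So (c) holds for small $\eps$.

At the boundary points on the rays through the $q_j$, the smallest principal
curvature is $O(\eps^{1/2})$. In any half-space model, $\nabla\log(1/x_0)$ is
a unit vector field whose covariant derivative has operator norm $1$. In Klein
coordinates it is therefore constant on $\Omega_\eps$ up to $O(\eps)$,
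uniformly over all such models. Thus $\beta_{\Omega_\eps}\geq c/2$ at one of
these points, and $S_{\Omega_\eps}$ has a negative eigenvalue there.
\end{proof}

\end{document}
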